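\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\oC}{\hat{\IC}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}_{-2}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{Spiral lunes and half-plane neighbourhoods\\ in the Riley slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elzenaar, Martin and Schillewaert that
every Farey polynomial has an inverse branch carrying the half-plane $\Re z<-2$
into the Riley slice. Its one computation shows that, when the product of two
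parabolics has trace in this half-plane, a lune bounded by logarithmic spirals
is precisely invariant in the group they generate. These lunes take the place of
the round disks of Keen and Series, and the theorem follows by ping-pong and
connectedness.
\end{abstract}

\section{Introduction}

The question of when two parabolic M\"obius transformations generate a free
discrete group goes back to Sanov \cite{Sanov}. Brenner \cite{Brenner}, Chang,
Jennings and Ree \cite{CJR}, and Lyndon and Ullman \cite{LU} found successively
larger sets of parameters for which they do. We follow Maskit \cite{Mas} for the
language of Kleinian groups, and write $\Omega(\Gamma)$ and $\Lambda(\Gamma)$
for the ordinary set and the limit set of $\Gamma$. Put
\[
 \Gamma_\mu=\langle X,Y_\mu\rangle,\qquad
 X=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
 Y_\mu=\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}.
\]
The \emph{Riley slice} $\cR$ consists of those $\mu\in\IC$ for which
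$\Gamma_\mu$ is discrete and free on these generators and
$\Omega(\Gamma_\mu)/\Gamma_\mu$ is a four-times punctured sphere.

Keen and Series \cite{KS}, with corrections by Komori and Series \cite{KoS},
described $\cR$ by means of its \emph{pleating rays}. The ray of rational slope
$p/q$ lies in the real locus of a polynomial $P_{p/q}$, so the rational rays
fill only a set of measure zero. Elzenaar, Martin and Schillewaert \cite{EMS}
thickened each of them to an explicit open subset of $\cR$, the image of a
half-plane under a branch of $P_{p/q}^{-1}$. Their aim was to certify that a
given parameter lies in the slice. Elzenaar \cite{Elz} has since constructed
semi-algebraic neighbourhoods of pleating varieties in more general deformation
spaces.

\paragraph{Main result.}
We reprove the half-plane theorem of \cite{EMS}, for every slope, as
Theorem~\ref{main} below. The proof uses none of the lemmas of that paper. It
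needs no identities for the entries of Farey words, no control of the geometry
of quasilines, and no analysis of cusp neighbourhoods. It also shows that
$P_{p/q}$ has no critical point in the neighbourhood, which is required for the
branch to be single-valued on the whole half-plane.

The plan of an open and closed argument starting on the ray is due to \cite{KS}
and \cite{EMS}, as is the use of round disks to rule out boundary groups.
Inserting a lune between two pairs of pants is Thurston's grafting (see
\cite{Dumas}), and our parameters are a form of complex Fenchel--Nielsen
coordinates; Parker and Parkkonen \cite{PP} develop this picture for punctured
tori. What we add is the spiral lune of Lemma~\ref{lem:lune} and its use in
Lemma~\ref{lem:angle}.

\paragraph{Structure of the paper.}
Section~\ref{sec:farey} lists the published results on which we rely.
Section~\ref{sec:nbhd} states the theorem and explains the idea, and
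Section~\ref{sec:proof} contains the proof.

\section{Farey words and the Riley slice}\label{sec:farey}

The simple closed curve of slope $p/q\in\mathbb{Q}$ on the four-times punctured
sphere is represented in $\Gamma_\mu$ by a word $W_{p/q}$ in $X$ and $Y$, the
\emph{Farey word}, which is well defined up to conjugacy and inversion
\cite[\S1]{KoS}. Its trace $P_{p/q}(\mu)$ is the \emph{Farey polynomial}. It has
degree $q$, and $P_{p/q}(0)=2$ because $Y_0$ is the identity. The pleating ray
$\mathcal P_{p/q}$ is the set of $\mu\in\cR$ for which the boundary of the convex
core of $\mathbb H^3/\Gamma_\mu$ is bent exactly along this curve.

We use four standard results, all of which are also used in \cite{EMS}.

\begin{enumerate}
\item[(R1)] \emph{The slice} \cite{LS,KS,Marden}. The set $\cR$ is open, and
$\IC\setminus\cR$ is compact and connected. For $\mu$ near any $\mu_1\in\cR$
there are homeomorphisms $f_\mu$ of $\oC$, continuous in $\mu$ and with
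$f_{\mu_1}=\mathrm{id}$, which conjugate $(X,Y_{\mu_1})$ to $(X,Y_\mu)$.

\item[(R2)] \emph{Its boundary} \cite{Jorg,MS,KMS}. If $\mu\in\partial\cR$ then
$\Gamma_\mu$ is discrete, and every component of $\Omega(\Gamma_\mu)$, if there
are any, is a round disk.

\item[(R3)] \emph{The rays} \cite[\S4]{KS}, \cite[\S2]{KoS}. The ray
$\mathcal P_{p/q}$ is not empty, and $P_{p/q}<-2$ on it. At each of its points
the boundary of the convex core consists of two totally geodesic pairs of pants,
each with two cusps, joined along the geodesic of $W_{p/q}$. (For integer slopes
the group is Fuchsian, and these are the two faces of the core.)

\item[(R4)] \emph{Holomorphic motions} \cite{Slod}. Let $D$ be conformally a
disk, $\ell_0\in D$ and $K\subset\oC$. Injections $h_\ell:K\to\oC$ which depend
holomorphically on $\ell\in D$, with $h_{\ell_0}=\mathrm{id}$, extend to
homeomorphisms of $\oC$ which depend continuously on $\ell$, again with
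$h_{\ell_0}=\mathrm{id}$.
\end{enumerate}

We need (R3) at a single point $\mu_0\in\mathcal P_{p/q}$, in the following form.
Loops around the four cusps give words $a_1,a_2,b_1,b_2$ which generate the free
group on $X$ and $Y$. Each is conjugate to one of $X^{\pm1},Y^{\pm1}$, and
\begin{equation}\label{eq:words}
 a_1a_2b_1b_2=1,\qquad a_1a_2\text{ is conjugate to }W_{p/q}^{\pm1}.
\end{equation}
These statements about words remain true in every $\Gamma_\mu$. At $\mu_0$, the
groups $\langle a_1,a_2\rangle$ and $\langle b_1,b_2\rangle$ preserve flat pieces
of the boundary of the convex hull which meet along the axis of $a_1a_2$. The
convex hull lies in the wedge between them, and so:
\begin{enumerate}
\item[(L)] $\Lambda(\Gamma_{\mu_0})$ lies in a closed circular lens of angle in
$[0,\pi)$ whose vertices are the fixed points of $a_1a_2$. One side of the lens
contains the fixed points of $a_1$ and $a_2$, and the other those of $b_1$ and
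$b_2$.
\end{enumerate}

\section{Neighbourhoods of the rays}\label{sec:nbhd}

\begin{theorem}\label{main}
Let $\cH=\{\Re z<-2\}$, and let $\cZ$ be a component of the preimage of $\cH$
under $P_{p/q}$ which meets $\mathcal P_{p/q}$. Then $\cZ\subset\cR$, and
$P_{p/q}$ maps $\cZ$ conformally onto $\cH$. Thus $P_{p/q}$ has an inverse branch
defined on all of $\cH$, with values in $\cR$.
\end{theorem}

\paragraph{Motivating remarks.}
On the ray, put the fixed points of $a_1a_2$ at $0$ and $\infty$. The ordinary
set then contains a lift of each pair of pants, and between them a sector whose
angle $\theta$ is the bending angle. Off the ray we replace the straight sides of
the sector by the logarithmic spirals invariant under $a_1a_2$. The condition
$\Re P_{p/q}<-2$ keeps these spirals apart from their translates, so the pants
survive. The sector survives too, since if $\theta$ fell to $0$ then ping-pong
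would make the two-generator group $\Gamma_\mu$ free of rank three. Limit points
cannot cross the boundary of the resulting region, and this keeps $\mu$ away from
$\partial\cR$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Write $P=P_{p/q}$, fix $\mu_0\in\cZ\cap\mathcal P_{p/q}$, and take
$a_1,a_2,b_1,b_2$ as in Section~\ref{sec:farey}.

\subsection{A normal form for the parabolics}

The function $\sinh$ maps
\[
 D=\{\ell=x+iy:\ |y|<\pi/4,\ \tan|y|<\tanh x\}
\]
conformally onto the sector $|{\arg}|<\pi/4$. Hence
$\ell\mapsto-2\cosh2\ell=-2-4\sinh^2\ell$ maps $D$ conformally onto $\cH$. For
$\ell\in D$ put $C=\coth\ell$. Then
\begin{equation}\label{eq:D}
 |y|<x,\qquad |\cosh\ell|>1,\qquad \Re C>1.
\end{equation}
The last two hold because $\cosh^2\ell=1+\sinh^2\ell$ and $C^2=1+1/\sinh^2\ell$
have real part greater than $1$, while $\Re C>0$. If $y\ge0$ and $0<t\le1$, then
$\tan ty\le t\tan y<t\tanh x\le\tanh tx$, so
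\begin{equation}\label{eq:arg}
 \arg\sinh t\ell\in[0,\pi/4),\qquad \arg\cosh t\ell\in[0,\pi/4).
\end{equation}

We use two coordinates on the sphere, $w$ and $z=(w-i)/(w+i)$. Define
\[
 T(z)=z+2C,\qquad J(z)=-C-\frac{1}{(z+C)\sinh^2\ell},\qquad
 T'=JTJ,\qquad F_\ell=\langle T,T'\rangle.
\]
The map $J$ is an involution, and $A=TJ$ is
$z\mapsto(z+\tanh\ell)/(1+z\tanh\ell)$. In the coordinate $w$, therefore,
\[
 A(w)=e^{2\ell}w,\qquad W:=TT'=A^2,\qquad W(w)=e^{4\ell}w,
\]
and the parabolics $T$ and $T'$ fix $w=-i$ and $w=-ie^{-2\ell}$ respectively.

\begin{lemma}\label{lem:normal}
For $\mu\in\cZ$ define $\ell=\ell(\mu)\in D$ by $P(\mu)=-2\cosh2\ell$. After
conjugating $\Gamma_\mu$ by a M\"obius transformation which is continuous in
$\mu$, we have
\[
 (a_1,a_2)=(T,T'),\qquad (b_1,b_2)=(\rho T\rho,\rho T'\rho),\qquad
 \rho(w)=\kappa/w,
\]
where $\kappa=\kappa(\mu)\ne0$ is continuous.
\end{lemma}

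\begin{proof}
Consider two matrices of trace $2$ whose product has trace $2+\nu\neq2$. They are
parabolic with distinct fixed points. Moving these to $\infty$ and $0$ and
rescaling conjugates the pair to $(X,Y_\nu)$, by a unique M\"obius transformation
which is continuous in the pair. By \eqref{eq:words} this applies to $(a_1,a_2)$
and to $(b_1,b_2)$, with $\nu=P(\mu)-2=-4\cosh^2\ell$. In the coordinate
$(z+C)/2C$ the pair $(T,T')$ is also $(X,Y_\nu)$. So we can arrange that
$(a_1,a_2)=(T,T')$, and then $(b_1,b_2)$ is the conjugate of $(T,T')$ by some
$\rho$ continuous in $\mu$. As $\rho W\rho^{-1}=b_1b_2=W^{-1}$, the map $\rho$
exchanges $w=0$ and $w=\infty$.
\end{proof}

From now on $\Gamma_\mu=\langle F_\ell,\rho F_\ell\rho\rangle$ is in this normal
form, and points are named by their $w$-coordinate unless $z$ is mentioned. The
number $\ell_0=\ell(\mu_0)$ is real. The lens in (L) is now a sector of angle less
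than $\pi$, bounded by the rays through $-i$ and $\rho(-i)=i\kappa$. \emph{We may
assume that it lies in $\Re w\le0$.} If it does not, replace $(a_1,a_2,b_1,b_2)$
by $(a_2^{-1},a_1^{-1},b_2^{-1},b_1^{-1})$. This changes the coordinate by
$w\mapsto-e^{-2\ell}/w$, which at $\mu_0$ exchanges the left and right
half-planes.

\subsection{Spirals and isometric disks}

\begin{notation}
Each $w\in\IC\setminus\{0\}$ equals $e^{u\ell+iv}$ for a unique $u\in\IR$ and
$v\in\IR/2\pi\IZ$. For an interval $I$ let
$S_\ell I=\{e^{u\ell+iv}:u\in\IR,\ v\in I\}$. This set is invariant under $A$.
Put $B=S_\ell[0,\pi]$, and let $\sigma_\ell=S_\ell\{0\}$ be one of its two sides.
\end{notation}

The closure $\overline B=B\cup\{0,\infty\}$ is a closed Jordan domain. For real
$\ell$ it is the closed upper half-plane.

\begin{lemma}\label{lem:lune}
For $\ell\in D$, the group $F_\ell$ is discrete and free on $T$ and $T'$, and
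$gB\cap B=\emptyset$ for all $g\in F_\ell\setminus\langle W\rangle$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\overline B$ lies in $|z|<2$.}
The vertices are $z=\pm1$. If $w=e^{s+i\phi}\in B$ then, since $|y|<x$, we can
choose $\phi$ within distance $|s|$ of $[0,\pi]$. As
$\sin d\le\frac38+\frac d2$ for all $d\ge0$,
\[
 -\sin\phi\le\tfrac38+\tfrac12|s|<\tfrac35\bigl(1+\tfrac12s^2\bigr)
 \le\tfrac35\cosh s,
 \quad\text{so}\quad
 |z|^2=\frac{\cosh s-\sin\phi}{\cosh s+\sin\phi}<4.
\]

\emph{Step 2: $T^n\overline B\cap\overline B=\emptyset$ for $n\neq0$.}
For $|n|\ge2$ this follows from Step~1, as $|C|>1$. Suppose that $\overline B$
meets $T\overline B$. A bounded set cannot contain a translate of itself, so the
boundaries meet. The map $z\mapsto-z$, which is $w\mapsto-1/w$, preserves
$\partial B$. Hence there are points $z_1,z_2\in\partial B$ with
\begin{equation}\label{eq:collide}
 z_1+z_2=2C.
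\end{equation}
Since $\Re C>1$ and $|z_j|<2$, both have $\Re z_j>0$; that is, $|w_j|>1$. The map
$w\mapsto-e^{2\ell}/w$ also preserves $\partial B$. It is
$z\mapsto C+1/((z-C)\sinh^2\ell)$, so it preserves \eqref{eq:collide}, and the
same reasoning gives $|w_j|<|e^{2\ell}|$. Thus $w_j=\pm e^{(1+u_j)\ell}$ with
$|u_j|<1$.

In terms of $w$, equation \eqref{eq:collide} reads
$e^{-\ell}w_1w_2-e^{\ell}+i(w_1+w_2)\cosh\ell=0$. Put $\alpha=|u_1+u_2|/2$ and
$\beta=|u_1-u_2|/2$, which lie in $[0,1)$. According as the signs of $w_1$ and
$w_2$ agree or differ, the equation becomes
\[
 \sinh\alpha\ell=\pm i\cosh\ell\cosh\beta\ell
 \qquad\text{or}\qquad
 \cosh\alpha\ell=\pm i\cosh\ell\sinh\beta\ell.
\]
By complex conjugation we may assume $y\ge0$. The hyperbolic cosines do not
vanish, so neither side does. By \eqref{eq:arg}, the left side has argument in
$[0,\pi/4)$ and the product multiplying $\pm i$ has argument in $[0,\pi/2)$.
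Their quotient cannot be $\pm i$, a contradiction.

\emph{Step 3: the other elements.}
For odd $n$ let $I_n=\{|z-nC|\le1/|\sinh\ell|\}$. By \eqref{eq:D} the radius is
less than $|C|$. So these disks are disjoint, and by Step~1 only $I_{\pm1}$ can
meet $B$. Let $E$ be the complement of their interiors in the finite $z$-plane.
The involution $J$ turns $I_{-1}$ inside out, and $TI_n=I_{n+2}$. By ping-pong,
$\langle T,J\rangle$ is discrete and is the free product $\IZ*\IZ/2$, so $F_\ell$
is free on $T$ and $T'$. Ping-pong also shows that $g\in\langle T,J\rangle$ can
take a point $z\in E$ back into $E$ only if $g=T^n$, or $g=T^nJT^m$ with
$T^mz\in\partial I_{-1}$.

Now suppose $gB$ meets $B$. Since $A$ maps the exterior of $I_{-1}$ onto the
interior of $I_1$, every $\langle A\rangle$-orbit in $B$ meets $E$. After
multiplying $g$ on both sides by powers of $A$, we may assume that it takes some
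$z\in B\cap E$ into $B\cap E$. In the second case above $m$ must be $0$ or $-1$,
and $J=T^{-1}A$, $JT^{-1}=A^{-1}$. So in both cases $g=T^kA^j$ for some $k$ and
$j$, and $k=0$ by Step~2. Thus $g\in\langle A\rangle$. Finally
$\langle A\rangle\cap F_\ell=\langle W\rangle$, because elements of $F_\ell$
contain the letter $J$ an even number of times.
\end{proof}

For $\mu\in\cZ$ write $\kappa=e^{t\ell+i\theta}$ with $t\in\IR$ and
$\theta=\theta(\mu)\in[0,2\pi)$. Then $\rho$ acts by
$(u,v)\mapsto(t-u,\theta-v)$.

\begin{lemma}\label{lem:angle}
The angle $\theta$ never vanishes on $\cZ$. It is therefore a continuous function
$\cZ\to(0,2\pi)$.
\end{lemma}

\begin{proof}
If $\theta=0$, then $\rho$ exchanges the open lunes $B^+=S_\ell(0,\pi)$ and
$B^-=S_\ell(\pi,2\pi)$. By Lemma~\ref{lem:lune}, each element of
$F_\ell\setminus\langle W\rangle$ maps $B^+$ into $B^-$. It does so properly, as
there are infinitely many disjoint images. Likewise each element of
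$\rho F_\ell\rho\setminus\langle W\rangle$ maps $B^-$ properly into $B^+$. No
alternating product of such elements can then be the identity. So $\Gamma_\mu$ is
the amalgamated product
\[
 F_\ell*_{\langle W\rangle}\rho F_\ell\rho
 =\langle a_1,a_2,b_1,b_2\mid a_1a_2b_1b_2\rangle ,
\]
which is free of rank three. But $\Gamma_\mu$ has two generators.
\end{proof}

\subsection{Peripheral regions}

The group $F_{\ell_0}$ is Fuchsian and preserves the half-plane $\Re w>0$. The
quotient has two cusps and one funnel, and the funnel is the image of the first
quadrant. So
\[
 U_0=\{\Re w>0\}\setminus F_{\ell_0}B
\]
is the interior of the Nielsen region. It is a domain in the fourth quadrant with
boundary $F_{\ell_0}\sigma_{\ell_0}\cup\Lambda(F_{\ell_0})$, and
$U_0\cup S_{\ell_0}[0,\varepsilon)$ is open for $0<\varepsilon<\pi/2$.

For a word $g$ in $T$ and $T'$, let $g_\ell$ be its value in $F_\ell$, and set
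\[
 h_\ell\bigl(g_{\ell_0}(e^{u\ell_0+iv})\bigr)=g_\ell(e^{u\ell+iv}),
 \qquad u\in\IR,\quad 0\le v\le\pi .
\]
For every $\ell$ the map $W$ acts by $u\mapsto u+4$. Lemma~\ref{lem:lune}
therefore says that $h_\ell$ is well defined and injective. It is holomorphic in
$\ell\in D$, so (R4) extends it to the sphere. Put $U_\ell=h_\ell(U_0)$. By
continuity $h_\ell(g_{\ell_0}(0))=g_\ell(0)$, and the orbit of $0$ is dense in the
limit set. Hence
\begin{equation}\label{eq:bdry}
 \partial U_\ell=F_\ell\sigma_\ell\cup\Lambda(F_\ell).
\end{equation}

For $\mu\in\cZ$ we now define
\[
 V_\mu=S_\ell[0,\theta],\qquad N_\mu=U_\ell\cup V_\mu\cup\rho U_\ell .
\]
The two sides of $V_\mu$ are $\sigma_\ell$ and $\rho\sigma_\ell$, so $N_\mu$ is
connected. By Lemma~\ref{lem:angle}, locally in $\mu$ we can fix a small
$\varepsilon>0$ and write $N_\mu$ as the union of
$h_\ell(U_0\cup S_{\ell_0}[0,\varepsilon))$, its image under $\rho$, and
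$S_\ell(0,\theta)$. It follows that
\begin{equation}\label{eq:open}
 \{(\mu,w):w\in N_\mu\}\ \text{ is open in }\cZ\times\oC .
\end{equation}

\subsection{Completing the proof}

\begin{lemma}\label{lem:inside}
The set $\cG=\{\mu\in\cZ\cap\cR:N_\mu\cap\Lambda(\Gamma_\mu)=\emptyset\}$ is all
of $\cZ$.
\end{lemma}

\begin{proof}
\emph{$\cG$ is not empty.}
At $\mu_0$ the limit set lies in the sector $\pi/2+\theta\le\arg w\le3\pi/2$, by
(L) and our choice of side. The set $N_{\mu_0}$ lies in the complementary sector
$-\pi/2<\arg w<\pi/2+\theta$.

\emph{$\cG$ is open.}
Let $\mu_1\in\cG$, and transfer the conjugacies $f_\mu$ of (R1) to the normal
form. The part of $V_\mu$ with $0\le u\le4$ is compact and moves continuously, and
its images under $\langle W\rangle$ cover $V_\mu$. So $V_\mu$ misses
$\Lambda(\Gamma_\mu)=f_\mu(\Lambda(\Gamma_{\mu_1}))$ for all $\mu$ in a small disk
about $\mu_1$. In particular $F_\ell\sigma_\ell\subset\Omega(\Gamma_\mu)$ there.

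Let $\lambda\in\Lambda(\Gamma_{\mu_1})$. The point $f_\mu(\lambda)$ lies in
$\Lambda(F_\ell)$ either for all $\mu$ in the disk or for none. By
\eqref{eq:bdry}, it lies on $\partial U_\ell$ always or never. Thus the continuous
function $h_\ell^{-1}(f_\mu(\lambda))$, which starts outside $U_0$, cannot enter
$U_0$. Hence $U_\ell$ misses $\Lambda(\Gamma_\mu)$. The same argument with
$\rho F_\ell\rho$ applies to $\rho U_\ell$.

\emph{$\cG$ is closed in $\cZ$.}
Let $\mu_n\in\cG$ converge to $\mu\in\cZ$. By (R2), $\Gamma_\mu$ is discrete, so
its limit set is the closure of the orbit of the fixed point $0$ of $W$. Each point
of this orbit is a limit of points of $\Lambda(\Gamma_{\mu_n})$. By
\eqref{eq:open}, $N_\mu\subset\Omega(\Gamma_\mu)$.

Suppose that $\mu\notin\cR$. By (R2) the connected set $N_\mu$ lies in a round
component $\Delta$ of $\Omega(\Gamma_\mu)$. By \eqref{eq:bdry} the circle
$\partial\Delta$ contains $\Lambda(F_\ell)$ and $\rho\Lambda(F_\ell)$, and in
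particular the points
\[
 0,\quad \infty,\quad -i,\quad W(-i)=-ie^{4\ell},\quad \rho(-i)=i\kappa .
\]
So it is the imaginary axis, and $e^{4\ell}$ and $\kappa$ are real. Since
$|\Im4\ell|<\pi$, the number $\ell$ is real, and then $\theta=\pi$ by
Lemma~\ref{lem:angle}. But now $i\in V_\mu\subset\Delta$, although
$i\in\partial\Delta$. Hence $\mu\in\cR$, and so $\mu\in\cG$.

As $\cZ$ is connected, $\cG=\cZ$.
\end{proof}

Thus $\cZ\subset\cR$. The map $P:\cZ\to\cH$ is proper, and it remains to show that
its degree is one. A free group has no element of order two, so all the zeros of
$P$ lie in the connected set $\IC\setminus\cR$. A loop in $\cR$ therefore winds
equally often about each of the $q$ zeros, and $P=\varphi^q$ for some $\varphi$
holomorphic on $\cR$. The function $\varphi$ has a simple pole at $\infty$, so it
is injective near $\infty$. The connected set $\varphi(\cZ)$ lies in one of the $q$
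sectors which make up $\{\zeta:\Re\zeta^q<0\}$, and $\zeta\mapsto\zeta^q$ is
injective on that sector. Hence a point of $\cH$ of large modulus has only one
preimage in $\cZ$, and the degree is one. This proves Theorem~\ref{main}. \qed

\end{document}
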